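# Explicit Error Bounds and Convergence for Hyperasymptotic Expansions of Integrals with Arbitrary Order Saddles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain explicit error bounds at every level of the hyperasymptotic expansion of a steepest descent integral with saddles of arbitrary order. The bounds hold for all $z\ne0$, on Stokes lines, and when an adjacent contour passes through several saddles. Their constants do not deteriorate with the level, and away from these special configurations the bound for each contribution to the remainder is asymptotically exact. We deduce that the optimally truncated expansions converge, for fixed $z$, as the level tends to infinity, once $|z|$ exceeds a small explicit threshold. For polynomial integrands whose adjacency graph has no cycles, we show that a fixed truncation gives geometric convergence for every $z\neq0$. The results are illustrated with the Pearcey integral on its caustic.

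## 1. Introduction

The expansion of $\int \mathrm e^{-zf(t)}g(t)\,dt$ about a saddle of $f$ usually diverges. Hyperasymptotics, introduced by Berry and Howls [2], [3], expresses the remainder through integrals at adjacent saddles, expands those in turn, and repeats. Howls [8] treated endpoints, and Boyd [4] justified the exact remainder and bounded it. The original process stops after finitely many steps. The truncations of Olde Daalhuis and Olver [16] and Olde Daalhuis [15] allow any number of re-expansions.

Bennett, Howls, Nemes and Olde Daalhuis [1] extended the theory to saddles of arbitrary order. They gave an exact remainder and explicit bounds for it at Level 0. At Level $k$ they gave the estimate
$$R_k^{(n)}=\mathrm e^{-r_k|z|}\,|z|^{1/\omega_n-1/\widetilde\omega}\,\mathcal O(1),\qquad z\to\infty. \tag{1.1}$$
Here $r_k$ is the length of the shortest path of $k+1$ steps in the adjacency graph, $\omega_n-1$ is the order of the initial critical point, and $\widetilde\omega-1$ is the largest order. The implied constant depends on $k$ in an unspecified way. Thus (1.1) neither bounds the error at a given $z$ nor says whether it tends to zero as $k\to\infty$. We strengthen these results in three ways.

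First, we bound the remainder explicitly at every level (Theorem 5.1). The main observation is that, if a series is truncated at an integer power of $z$, the next re-expansion acts on Mellin transforms by a multiplier of modulus at most $1$. This is true for all orders and positions of the saddles.

Second, we prove that the optimally truncated expansions converge geometrically at fixed $z$ if $\delta|z|\ge2$ and $\delta|z|>\log(1.8D)$ (Theorem 6.1). Here $\delta$ is the least modulus of a singulant and $D$ bounds the number of adjacent saddles. For fixed $k$, under the hypotheses of [1], we also improve (1.1), typically by a factor $|z|^{-k/2}$.

Third, if $f$ and $g$ are polynomials and the adjacency graph has no cycles, we prove geometric convergence for every $z\ne0$, using a fixed finite number of asymptotic coefficients (Theorem 6.2). This includes every polynomial $f$ whose critical values are collinear.

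Several other works come close to these questions. Nemes bounded re-expanded remainders for Bessel functions [11]. For difference equations he gave hyperasymptotic expansions, and explicit bounds for the initial series [13]. Collinear singulants are studied for large $z$ in [12] and [9]. Crew and Feldbrugge [6] compute the first two levels for multiple integrals. Related series of iterated Cauchy integrals solve Riemann–Hilbert problems, and are known to converge when the exponentials are sufficiently small [7], [10, §6.2.1]; see [5] for small Stokes factors. We know of no earlier explicit bounds at all levels for the integrals of [1], and of no convergence theorem for them that is free of a smallness assumption.

The Cauchy integral argument in Section 3 is that of [3], [4], [1]. The use of Mellin–Barnes integrals for exponentially small remainders is due to Paris and his collaborators [17, Ch. 6].

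Section 2 fixes the notation. Section 3 puts the exact remainder into Mellin–Barnes form, and Section 4 iterates it. The error bounds are in Section 5 and the convergence theorems in Section 6. Section 7 contains examples and Section 8 a discussion. Two appendices supply auxiliary proofs.

## 2. Definitions and assumptions

Let $t^{(n)}$ be a point at which $f-f_n$ has a zero of order $\omega_n\geq1$, where $f_n=f(t^{(n)})$. It is a saddle if $\omega_n\ge2$. As in [1] we consider
$$T^{(n)}(z;\alpha_n)=\omega_nz^{1/\omega_n}\int_{\mathscr P^{(n)}(\theta;\alpha_n)}\mathrm e^{-z(f(t)-f_n)}g(t)\,dt,\qquad z=x\mathrm e^{\mathrm i\theta},\quad x>0,$$
where the integer $\alpha_n$ selects a steepest descent path from $t^{(n)}$. We make the following assumptions at the initial point and at every saddle reached from it by successive adjacencies.

**(A1)** A branch $s_n(t)$ of $(f(t)-f_n)^{1/\omega_n}$ maps a domain $\Delta^{(n)}\ni t^{(n)}$ conformally onto the $s$-plane cut along radial half-lines from points $s_e\neq0$ to infinity. The cuts are indexed by a finite non-empty set $E(n)$ and have distinct directions $\psi_e=\arg s_e$. The functions $f$ and $g$ are analytic on the closure of $\Delta^{(n)}$, and $|f|\to\infty$ as $t\to\infty$ there. Each tip $s_e$ corresponds to a saddle $t^{(m)}$, called adjacent to $t^{(n)}$.

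We call $e$ an *edge* from $n$ to $m$, of length $F_e=|f_m-f_n|$. The inverse map $t_n(s)$ takes the two sides of the cut to the *adjacent contour* $\mathscr C_e$.

**(A2)** There is a $\nu_*\ge0$, independent of $n$, such that for every $\nu>\nu_*$ we have $g/|f-f_n|^{\nu}=o(1/|t|)$ as $t\to\infty$ in $\Delta^{(n)}$, and $\int_{\mathscr C_e}|f-f_n|^{-\nu}|g\,dt|<\infty$.

These are the assumptions of [1], except that $\mathscr C_e$ may contain further saddles. That case is mentioned in a footnote of [1] as a limiting one. If $f$ and $g$ are polynomials and $f$ has at least two saddles, then (A1) and (A2) hold with $\nu_*=(\deg g+1)/\deg f$. This and the geometric facts used in the rest of this section are proved in Appendix B.

Put $\phi_n(s)=g(t_n(s))t_n'(s)$, with Taylor coefficients $\phi_{n,r}$ at $s=0$, and define
$$J_n(x,\psi)=\int_0^{\infty\mathrm e^{\mathrm i\psi}}\mathrm e^{-x|s|^{\omega_n}}\phi_n(s)\,ds,\qquad a_r^{(n)}=\frac{\Gamma(r/\omega_n)}{\omega_n}\,\phi_{n,r-1}.$$
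Then
$$T^{(n)}(z;\alpha_n)=\omega_nz^{1/\omega_n}J_n(x,\psi),\qquad \psi=(2\pi\alpha_n-\theta)/\omega_n. \tag{2.1}$$
We state all results for $J_n$. The directions $\psi_e$ are the Stokes lines. On them we admit both limits $J_n(x,\psi_e\pm0)$, which are the integrals along the sides of the cut. "All $\psi$" will include these limits.

Let the image of the side $\psi_e+0$ leave $t^{(m)}$ in the direction $\arg s_m=\chi_e$, and set
$$\mathbf J_e(u)=J_m(u,\chi_e+0)-J_m(u,\chi_e+2\pi/\omega_m-0).$$
Let $\phi_n^\pm(\sigma)$ be the boundary values on the sides $\psi_e\pm0$. We regard $d\mu_e=(\phi_n^+-\phi_n^-)\,d\sigma$ as a complex measure in $v=|\sigma|^{\omega_n}\in[F_e,\infty)$. Then
$$\mathrm e^{-F_eu}\mathbf J_e(u)=\int\mathrm e^{-uv}\,d\mu_e(v),\qquad u>0. \tag{2.2}$$
For $\operatorname{Re}p=\nu>\nu_*$ we write
$$\widehat\mu_e(p)=\int\Big(\frac{F_e}v\Big)^pd\mu_e,\qquad B_e(\nu)=\int\Big(\frac{F_e}v\Big)^\nu|d\mu_e|\le\int_{\mathscr C_e}\Big|\frac{F_e}{f-f_n}\Big|^\nu|g\,dt|. \tag{2.3}$$
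Apart from the factor $F_e^\nu$, the last integral is the one in the Level 0 bound of [1]. The function $B_e$ is non-increasing. As $v\to F_e$,
$$d\mu_e=(d_e+o(1))(v-F_e)^{1/\omega_m-1}dv, \tag{2.4}$$
where the constant $d_e$ is non-zero if $g(t^{(m)})\ne0$. Hence $B_e(\nu)=\mathcal O(\nu^{-1/\omega_m})$ as $\nu\to\infty$.

## 3. Mellin–Barnes form of the exact remainder

For integers $\omega\geq1$ and $N\ge0$, and $0<\beta<2\pi$, define
$$(C_\beta h)(x)=\frac1{2\pi\mathrm i\omega}\int_0^\infty\frac{y^{N+1}}{1-y}\,h(u)\frac{du}u,\qquad y=\mathrm e^{\mathrm i\beta}\Big(\frac ux\Big)^{1/\omega}.$$
For $\beta=0$ or $2\pi$ we take the pointwise limit in $\beta$. We also put
$$\kappa_\beta(p)=\frac{\mathrm e^{\mathrm i\beta\omega p}}{1-\mathrm e^{2\pi\mathrm i\omega p}}.$$

Let $\omega=\omega_n$ and $(N+1)/\omega>\nu_*$. We shall show that, for all $x>0$ and all $\psi$,
$$J_n(x,\psi)=\sum_{r=1}^Na_r^{(n)}\mathrm e^{\mathrm ir\psi}x^{-r/\omega}+\sum_{e\in E(n)}C_{\beta_e}\big[\mathrm e^{-F_eu}\mathbf J_e\big](x). \tag{3.1}$$
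Here $\beta_e\in[0,2\pi]$ is congruent to $\psi-\psi_e$ modulo $2\pi$, with $\beta_e=0$ for $\psi_e+0$ and $\beta_e=2\pi$ for $\psi_e-0$. Moreover, if $\max(\nu_*,N/\omega)<\nu<(N+1)/\omega$, then
$$C_\beta\big[\mathrm e^{-F_eu}\mathbf J_e\big](x)=\frac1{2\pi\mathrm i}\int_{\nu-\mathrm i\infty}^{\nu+\mathrm i\infty}\kappa_\beta(p)\frac{\Gamma(p)}{(F_ex)^p}\,\widehat\mu_e(p)\,dp, \tag{3.2}$$
and this integral converges absolutely for $0\le\beta\le2\pi$. Off the Stokes lines, (3.1) is the exact remainder formula of [1, §3] in the normalisation (2.1).

To prove (3.1), integrate $g(t)/\big(s_n(t)^N(s_n(t)-s)\big)$ round the boundary of $\Delta^{(n)}\cap\{|t|<R\}$. By (A2) the circular arcs contribute $o(1)$ as $R\to\infty$. The residue theorem gives
$$\phi_n(s)=\sum_{r=0}^{N-1}\phi_{n,r}s^r+\frac1{2\pi\mathrm i}\sum_{e\in E(n)}\int\frac{(s/\sigma)^N}{\sigma-s}\,d\mu_e. \tag{3.3}$$
Suppose that $\psi$ is not a Stokes direction, and insert (3.3) into the definition of $J_n$. Since $|1-s/\sigma|$ is bounded below, the double integrals converge absolutely. Substitute $|s|^\omega=uv/x$, so that $s/\sigma=y$, and use (2.2). The result is (3.1). The Stokes directions follow by taking limits.

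For (3.2), and for the iteration, let $W_\nu$ be the space of functions
$$h(u)=\int_{-\infty}^\infty\widehat h(\xi)\,u^{-\nu-\mathrm i\xi}\,d\xi,\qquad\|h\|_\nu:=\int_{-\infty}^\infty|\widehat h(\xi)|\,d\xi<\infty.$$
Products correspond to convolutions, so $\|h_1h_2\|_{\nu_1+\nu_2}\le\|h_1\|_{\nu_1}\|h_2\|_{\nu_2}$. Mellin inversion of Euler's integral shows that $\mathrm e^{-Fu}\in W_M$ for all $F,M>0$, with transform
$$\frac1{2\pi}\Gamma(M+\mathrm i\xi)F^{-M-\mathrm i\xi}. \tag{3.4}$$
By (2.2), $\mathrm e^{-F_eu}\mathbf J_e\in W_\nu$ for every $\nu>\nu_*$. Its transform is $\Gamma(p)F_e^{-p}\widehat\mu_e(p)/(2\pi)$, where $p=\nu+\mathrm i\xi$.

Since $\mathbf J_e$ is a difference, we also need the operators $C_\beta-C_{\beta'}$ with $\omega\ge2$ and $\beta'-\beta\equiv2\pi/\omega\pmod{2\pi}$. They are defined by the difference of the kernels. If one angle is $0$ or $2\pi$, we take the limit in which both angles move together. We call $N$ *aligned* if $N=\omega\nu-1$ or $N=\omega\nu$ for a positive integer $\nu$. For $\omega=2$, every $N\geq1$ is aligned.

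To each operator $K$ we attach an interval $\mathcal I$ and constants $c$ and $L\le\infty$.

| type | $K$ | $\mathcal I$ | $c$ | $4\pi\omega L$ |
|---|---|---|---|---|
| (i) | $C_\beta$ | $\big(\frac N\omega,\frac{N+1}\omega\big)$ | $1$ | $\csc\frac\beta2$ |
| (ii) | $C_\beta-C_{\beta'}$, $N$ not aligned | $\big(\frac N\omega,\frac{N+1}\omega\big)$ | $2$ | $\csc\frac\beta2+\csc\frac{\beta'}2$ |
| (iii) | $C_\beta-C_{\beta'}$, $N$ aligned | $\big(\nu-\frac1\omega,\nu+\frac1\omega\big)$ | $1$ | $\big\lvert\cot\frac\beta2-\cot\frac{\beta'}2\big\rvert$ |

The *symbol* $\kappa$ of $K$ is $\kappa_\beta$ for type (i), and $\kappa_\beta-\kappa_{\beta'}$ otherwise.

**Lemma 3.1.** *For each $\nu'\in\mathcal I$, the operator $K$ acts on $W_{\nu'}$ by multiplying $\widehat h(\xi)$ by the bounded function $\kappa(\nu'+\mathrm i\xi)$. If $\nu$ is the midpoint of $\mathcal I$, then*
$$|\kappa(\nu+\mathrm i\xi)|\le c,\qquad\frac1{2\pi}\int_{-\infty}^\infty|\kappa(\nu+\mathrm i\xi)|\,d\xi\le L.$$
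*For types (i) and (iii) the second inequality is an equality, and $\kappa$ has constant argument on this line. For type (i) we also have $|\kappa(\nu+\mathrm i\xi)|+|\kappa(\nu-\mathrm i\xi)|\le1$.*

*Proof.* Suppose first that the angles lie in $(0,2\pi)$. We use
$$\int_0^\infty\frac{w^{a-1}}{1+\mathrm e^{\mathrm i(\beta-\pi)}w}\,dw=\frac{\pi\mathrm e^{-\mathrm i(\beta-\pi)a}}{\sin\pi a},\qquad0<\operatorname{Re}a<1.$$
With $a=N+1-\omega p$ this gives $C_\beta[u^{-p}]=\kappa_\beta(p)x^{-p}$ for $N<\omega\operatorname{Re}p<N+1$.

For type (iii), the kernels for $N=\omega\nu-1$ and $N=\omega\nu$ coincide, because $y^{\omega\nu}$ is the same for $\beta$ and $\beta'$. The common kernel is $\mathcal O(|y|^{\omega\nu+1})$ as $y\to0$ and $\mathcal O(|y|^{\omega\nu-1})$ as $y\to\infty$. By analytic continuation, $K[u^{-p}]=\kappa(p)x^{-p}$ for all $\operatorname{Re}p\in\mathcal I$, with absolute convergence. Fubini's theorem now gives the action on $W_{\nu'}$ for all three types.

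Put $\tau=\omega\xi$. If $\omega\nu=N+\frac12$, then
$$\kappa_\beta(\nu+\mathrm i\xi)=\mathrm e^{\mathrm i\beta\omega\nu}\,\frac{\mathrm e^{(\pi-\beta)\tau}}{2\cosh\pi\tau}. \tag{3.5}$$
The moduli at $\tau$ and $-\tau$ add up to $\cosh((\pi-\beta)\tau)/\cosh\pi\tau\le1$. The integral of the modulus over $\tau$ is $\frac12\csc\frac\beta2$. This settles types (i) and (ii).

For type (iii), $\nu$ is an integer and
$$\kappa(\nu+\mathrm i\xi)=\mathrm e^{\mathrm i\beta\omega\nu}\,\frac{\mathrm e^{-\beta\tau}-\mathrm e^{-\beta'\tau}}{1-\mathrm e^{-2\pi\tau}}=\mathrm e^{\mathrm i\beta\omega\nu}\,\frac{\int_\beta^{\beta'}\mathrm e^{-\tau\varphi}d\varphi}{\int_0^{2\pi}\mathrm e^{-\tau\varphi}d\varphi}. \tag{3.6}$$
The last quotient has constant sign and modulus at most $1$. Its integral over $\tau$ is $\frac12(\cot\frac\beta2-\cot\frac{\beta'}2)$.

Finally, on any vertical line with $\omega\operatorname{Re}p\notin\mathbb Z$, the function $\kappa_\beta$ is bounded uniformly for $0\le\beta\le2\pi$. Together with (3.6), this allows us to pass to the angles $0$ and $2\pi$ by dominated convergence. ∎

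Formula (3.2) is the first assertion of the lemma for type (i).

## 4. Hyperasymptotic iteration

A *chain* $P=(e_1,\dots,e_j)$ is a sequence of consecutive edges starting at $n$. Its length is $\ell(P)=\sum_i F_{e_i}$. We write $P_i=(e_1,\dots,e_i)$ and $P_0=\emptyset$, and let $\omega_P$ be the value of $\omega_m$ at the end of $P$.

A *scheme* is a finite set $\mathscr T$ of chains, containing $\emptyset$ and all initial segments of its members, with a number of terms $N_P\geq0$ for each $P\in\mathscr T$. Its *level* is the largest number of edges in a member. Its boundary $\partial\mathscr T$ consists of the chains $(e_1,\dots,e_j)\notin\mathscr T$ with $(e_1,\dots,e_{j-1})\in\mathscr T$.

For $P\in\mathscr T\cup\partial\mathscr T$ we define operators $K_1,\dots,K_j$, where $K_i$ is formed with $\omega=\omega_{P_{i-1}}$ and $N=N_{P_{i-1}}$. The first is $K_1=C_{\beta_{e_1}}$. For $i\ge2$,
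$$K_i=K_{e_{i-1}e_i}:=C_\beta-C_{\beta'},\qquad\beta\equiv\chi_{e_{i-1}}-\psi_{e_i},\qquad\beta'\equiv\beta+2\pi/\omega\pmod{2\pi},$$
with $\beta\in[0,2\pi)$ and $\beta'\in(0,2\pi]$. The values $\beta=0$ and $\beta'=2\pi$ occur only if $\mathscr C_{e_{i-1}}$ contains a second saddle. We put
$$H_P[h]=K_1\,\mathrm e^{-F_{e_1}u}\,K_2\,\mathrm e^{-F_{e_2}u}\cdots K_j\,\mathrm e^{-F_{e_j}u}\,h,$$
where the exponentials act by multiplication.

For $P\in\mathscr T$, let $\mathcal I_P$ be the interval of the operators formed with $\omega_P$ and $N_P$. These have type (i) if $P=\emptyset$, and type (ii) or (iii) otherwise. Exponents $\nu_P\in\mathcal I_P$ are *admissible* if they all exceed $\nu_*$ and decrease strictly along chains.

If admissible exponents exist, then for all $x>0$ and all $\psi$,
$$J_n(x,\psi)=S_{\mathscr T}+\sum_{P\in\partial\mathscr T}R_P,\qquad R_P=H_P[\mathbf J_{e_j}](x), \tag{4.1}$$
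where
$$S_{\mathscr T}=\sum_{r=1}^{N_\emptyset}a_r^{(n)}\mathrm e^{\mathrm ir\psi}x^{-r/\omega_n}+\sum_{\emptyset\ne P\in\mathscr T}\ \sum_{\substack{1\le r\le N_P\\ \omega_P\nmid r}}\mathbf a_r^{(e_j)}H_P[u^{-r/\omega_P}](x). \tag{4.2}$$
Here $e_j$ is the last edge of $P$, and $\mathbf a_r^{(e)}=a_r^{(m)}\mathrm e^{\mathrm ir\chi_e}(1-\mathrm e^{2\pi\mathrm ir/\omega_m})$ for an edge $e$ ending at $m$.

On expanding the differences and rotating the variables, $H_P[u^{-r/\omega_P}]$ becomes a sum of $2^{j-1}$ generalised hyperterminant integrals with elementary prefactors. Thus (4.2) is the expansion of [1, §4].

We prove (4.1) by induction on the size of $\mathscr T$. For $\mathscr T=\{\emptyset\}$ it is (3.1). Suppose that we add a chain $P$ whose last edge $e=e_j$ ends at $m$. Applying (3.1) at $m$ to both terms of $\mathbf J_e$ gives
$$\mathbf J_e=\sum_{\substack{1\le r\le N_P\\ \omega_m\nmid r}}\mathbf a_r^{(e)}u^{-r/\omega_m}+\sum_{e'\in E(m)}K_{ee'}\big[\mathrm e^{-F_{e'}u}\mathbf J_{e'}\big].$$
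In the aligned case we use $N=\omega_m\nu$ here, since both aligned values give the same formula.

Every power that occurs has $r/\omega_m<\nu_P$, and each term of the last sum lies in $W_{\nu_P}$. As $\nu_{P_{j-1}}>\nu_P$, every term lies in $W_{\nu_{P_{j-1}}}$ after multiplication by $\mathrm e^{-F_eu}$. By Lemma 3.1 and (3.4), we may therefore apply $H_P$ term by term. This completes the induction.

## 5. Error bounds at every level

Define
$$\gamma(M)=\frac1{2\pi}\int_{-\infty}^\infty|\Gamma(M+\mathrm i\xi)|\,d\xi,\qquad M>0.$$
In Appendix A we show that
$$\gamma(M)\le1.09\,(M/\mathrm e)^M\quad(M\ge1),\qquad\gamma(M)\sim(M/\mathrm e)^M\quad(M\to\infty). \tag{5.1}$$

**Theorem 5.1.** *Assume (A1) and (A2). Let $\mathscr T$ be a scheme for which the midpoints $\nu_P$ of the intervals $\mathcal I_P$ are admissible. For $P=(e_1,\dots,e_j)\in\partial\mathscr T$ put*
$$M_i=\nu_{P_{i-1}}-\nu_{P_i}\quad(i<j),\qquad M_j=\nu_{P_{j-1}},$$
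*and let $c_i,L_i$ be the constants of $K_i$. Then, for all $x>0$ and all $\psi$, the remainders in (4.1) satisfy*
$$|R_P|\le\frac12B_{e_j}(M_j)\prod_{i=1}^j\frac{c_i\,\gamma(M_i)}{(F_{e_i}x)^{M_i}} \tag{5.2}$$
*and*
$$|R_P|\le B_{e_j}(M_j)\prod_{i=1}^j\frac{\min\{c_i\,\gamma(M_i),\,L_i\,\Gamma(M_i)\}}{(F_{e_i}x)^{M_i}}. \tag{5.3}$$
*If all the re-expansions have aligned truncations, then every $c_i$ equals $1$.*

*Proof.* Let $\kappa_i$ be the symbol of $K_i$, and put $p_i=\nu_{P_{i-1}}+\mathrm i\xi_i$ and $p_{j+1}=0$. Lemma 3.1 and (3.4) give the absolutely convergent representation
$$R_P=\int_{\mathbb R^j}\widehat\mu_{e_j}(p_j)\prod_{i=1}^j\frac{\kappa_i(p_i)\,\Gamma(p_i-p_{i+1})}{2\pi\,(F_{e_i}x)^{p_i-p_{i+1}}}\,d\xi_1\cdots d\xi_j. \tag{5.4}$$
We have $|\widehat\mu_{e_j}(p_j)|\le B_{e_j}(M_j)$. The functions $G_i(\xi)=|\Gamma(M_i+\mathrm i\xi)|/(2\pi)$ are even, with integral $\gamma(M_i)$ and maximum $\Gamma(M_i)/(2\pi)$.

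For (5.2), bound $|\kappa_i|$ by $c_i$ for $i\ge2$ and integrate over $\xi_2,\dots,\xi_j$. What remains is the integral of $|\kappa_1|$ against the even function $G_1*\cdots*G_j$. By the last assertion of Lemma 3.1, this is at most $\frac12\prod_i\gamma(M_i)$.

For (5.3), note that for any $h\in L^1$,
$$\|\kappa_i\,(G_i*h)\|_{L^1}\le\min\big\{\|\kappa_i\|_{L^\infty}\|G_i\|_{L^1},\ \|\kappa_i\|_{L^1}\|G_i\|_{L^\infty}\big\}\,\|h\|_{L^1}.$$
The same minimum bounds $\|\kappa_iG_i\|_{L^1}$. Start with $\kappa_jG_j$ and apply the inequality for $i=j-1,\dots,1$. ∎

### 5.1. Sharpness

**Proposition 5.2.** *Fix $P$ and $\psi$, and suppose that $g\ne0$ at the end of $P$. Let $x\to\infty$ with $M_i=F_{e_i}x+\mathcal O(1)$ for each $i$.*

*(a) If $K_2,\dots,K_j$ have type (iii) and all $L_i$ are finite, the ratio of the two sides of (5.3) tends to $1$.*

*(b) If $j=1$ and $\psi=\psi_{e_1}\pm0$, the ratio of the two sides of (5.2) tends to $1$.*

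*Proof.* Write $e=e_j$. By (2.4), the probability measure $(F_e/v)^M|d\mu_e|/B_e(M)$ concentrates on the scale $v-F_e=\mathcal O(1/M)$. Hence $\widehat\mu_e(M+\mathrm i\xi)/B_e(M)\to d_e/|d_e|$ whenever $\xi=\mathcal O(\sqrt M)$. This quotient always has modulus at most $1$.

(a) For fixed $\xi$, the quotient $\Gamma(M_i+\mathrm i\xi)(F_{e_i}x)^{-\mathrm i\xi}/\Gamma(M_i)$ tends to $1$, and its modulus is at most $1$. By (3.5) and (3.6), each $\kappa_i$ is a unimodular constant times a positive function that is independent of $x$ and has integral $2\pi L_i$. Apply dominated convergence in (5.4).

(b) Put $M=M_1$ and $\xi=\sqrt M\,w$. By Stirling's formula the same gamma quotient tends to $\mathrm e^{-w^2/2}$. By (A.1) below it is dominated by $(1+w^2/8)^{-1}$. Apart from a constant phase, (3.5) tends to the indicator function of a half-line. Dominated convergence gives the factor $\frac12$. ∎

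In case (b), with $\omega_n\ge2$, the corresponding term of the bound in [1, §5] is asymptotically larger than (5.2) by the factor $\sqrt{2\mathrm e/\pi}\,\csc(\pi/\omega_m)$. This comparison concerns optimal truncation. For fixed $N$ and large $x$, the Level 0 bound of [1] remains the better one.

## 6. Convergence at fixed $z$

### 6.1. Optimal truncation

Let $b=\lfloor\nu_*\rfloor$, and suppose that
$$\delta=\inf_eF_e>0,\qquad D=\sup_m\#E(m)<\infty,\qquad B=\sup_eB_e(b+1)<\infty.$$
This is automatic if there are finitely many saddles. Let $r_k\ge(k+1)\delta$ be the infimum of the lengths of chains with $k+1$ edges. Put $\eta_P=r_k-\ell(P)$ and $\mathscr T_k=\{P:\eta_P>0\}$, and take
$$N_\emptyset=\big\lceil\omega_n(r_kx+b)-\tfrac12\big\rceil,\qquad N_P=\omega_P\big(\lceil\eta_Px\rceil+b\big)\quad(P\ne\emptyset). \tag{6.1}$$
This is the optimal Level $k$ truncation of [1, §4.1], with a particular choice of the bounded offsets left free there.

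**Theorem 6.1.** *If $\delta x\ge2$, then for all $k\ge0$ and all $\psi$,*
$$|J_n(x,\psi)-S_{\mathscr T_k}|\le\tfrac12B\,\mathrm e^{b(b+2)/2}\,(1.8D)^{k+1}\,\mathrm e^{-r_kx}. \tag{6.2}$$
*In particular, $S_{\mathscr T_k}\to J_n(x,\psi)$ geometrically as $k\to\infty$, uniformly in $\psi$, if also $\delta x>\log(1.8D)$. The last condition is automatic when $D\le4$.*

*Proof.* The re-expansions in (6.1) are aligned. For every $P\in\mathscr T_k$ the midpoint satisfies
$$0\le\nu_P-\eta_Px-b<1,\qquad\nu_P\ge b+1>\nu_*.$$
Let $P=(e_1,\dots,e_j)\in\partial\mathscr T_k$ and $X_i=F_{e_i}x\ge2$. For $i<j$ we have $|M_i-X_i|<1$. Hence all $M_i\geq1$, and the midpoints are admissible.

From $\log w\le w-1$ we obtain
$$\Big(\frac M{\mathrm eX}\Big)^M\le\exp\Big(-X+\frac{(M-X)^2}X\Big),\qquad M,X>0. \tag{6.3}$$
By (5.1), the $i$th factor in (5.2) is therefore at most $1.09\,\mathrm e^{1/2}\mathrm e^{-X_i}<1.8\,\mathrm e^{-X_i}$ for $i<j$.

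For the last factor, put $Y=\eta_{P_{j-1}}x$. Then $Y\le X_j$ and $Y\le M_j<Y+b+1$. If $M_j\le X_j$, then $(M_j/\mathrm eX_j)^{M_j}\le\mathrm e^{-Y}$. Otherwise (6.3) bounds this quantity by $\mathrm e^{-Y+(b+1)^2/2}$. In both cases the last factor is at most $1.8\,\mathrm e^{b(b+2)/2}\mathrm e^{-Y}$.

Now $X_1+\dots+X_{j-1}+Y=r_kx$ and $j\le k+1$. No member of $\partial\mathscr T_k$ is an initial segment of another, so there are at most $D^{k+1}$ members. Summing (5.2) gives (6.2). ∎

The same argument sharpens (1.1) for fixed $k$ as $x\to\infty$. If $\ell(P)>r_k$, then $M_j/X_j$ tends to a limit in $(0,1)$, and $R_P$ is exponentially smaller than $\mathrm e^{-r_kx}$. Also $B_{e_j}(M_j)=\mathcal O(x^{-1/\widetilde\omega})$. Thus (5.2) and (2.1) give (1.1), even when adjacent contours contain several saddles.

If each adjacent contour contains only one saddle, as in [1], then $L_i<\infty$ for $i\ge2$. Since $\Gamma(M)/\gamma(M)=\mathcal O(M^{-1/2})$, the bound (5.3) gives, uniformly in $\psi$,
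$$T^{(n)}-\omega_nz^{1/\omega_n}S_{\mathscr T_k}=\mathrm e^{-r_k|z|}\,|z|^{1/\omega_n-1/\widetilde\omega-(j_0-1)/2}\,\mathcal O(1). \tag{6.4}$$
Here $j_0$ is the least number of edges in a chain of length exactly $r_k$. Unless a chain with fewer edges happens to have this length, $j_0=k+1$ and the gain over (1.1) is $|z|^{-k/2}$.

### 6.2. Convergence for every $z\ne0$

Now let $f$ and $g$ be polynomials, with $f$ having at least two saddles. An edge $e$ between two saddles corresponds to an arc that joins them, contains no other saddle, and is mapped by $f$ bijectively onto a segment. The reversed arc is an edge $\bar e$. The *adjacency graph* has the saddles as vertices, and one undirected edge for each pair $\{e,\bar e\}$. The initial point $t^{(n)}$ need not be a saddle.

**Theorem 6.2.** *Suppose that the adjacency graph has no cycles. Fix an integer $\nu>(\deg g+1)/\deg f$. Let $S_k$ be the sum (4.2) over all chains with at most $k$ edges, with*
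$$N_\emptyset=\omega_n\nu,\qquad N_P=\omega_P\nu-1\quad(P\ne\emptyset).$$
*Then there are constants $A$ and $\rho<1$ such that*
$$|J_n(x,\psi)-S_k|\le A\,\rho^k\,x^{-\nu-1/(2\omega_n)}$$
*for all $k\ge1$, all $x>0$ and all $\psi$.*

The truncations do not depend on $k$ or $z$, so the $S_k$ are the partial sums of a single series of hyperterminants. If $\deg g\le\deg f-2$ we may take $\nu=1$. Each re-expansion at $t^{(m)}$ then uses only the first $\omega_m-1$ coefficients.

*Proof.* Each of these schemes has admissible exponents. We take $\nu_\emptyset=\nu+1/(2\omega_n)$, and the others strictly decreasing and close to $\nu$. Hence (4.1) holds. The midpoints do not decrease, so Theorem 5.1 does not apply, and we use an $L^2$ argument.

Let $\mathcal H$ be the direct sum of copies of $L^2((0,\infty),u^{2\nu-1}du)$, one for each directed edge between saddles. By Plancherel's theorem, a component has squared norm $2\pi\int|\widehat h|^2d\xi$, with the transform taken on $\operatorname{Re}p=\nu$. The operators $K_{ee'}$ have type (iii) and act on this space through their symbols. For $e$ ending at $m$, define
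$$(\mathcal Dh)_e=\sum_{e'\in E(m)}K_{ee'}h_{e'},\qquad(\mathcal Ah)_e=\mathrm e^{-F_eu}(\mathcal Dh)_e.$$

*Step 1. At each saddle $m$, consecutive cuts are at least an angle $\pi/\omega_m$ apart.*

Give the $t$-plane the length element $|f'(t)\,dt|$. It is complete, since $f$ is a polynomial. Away from the saddles, $f$ is a local isometry. At $t^{(m)}$, angles are $\omega_m$ times those in the $s_m$-plane.

Let $e\ne e'$ belong to $E(m)$. Their endpoints differ, as there are no cycles. A shortest path between these endpoints exists, is simple, and is straight between successive saddles. It is therefore a simple path in the adjacency graph, and so it must be $(\bar e,e')$. If the angle at $t^{(m)}$ on either side were less than $\pi$, cutting the corner would shorten the path. This proves the claim.

*Step 2. At each saddle $m$,*
$$\sum_{e\in E(m)}\|(\mathcal Dh)_{\bar e}\|^2\le\sum_{e\in E(m)}\|h_e\|^2. \tag{6.5}$$

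Write $\omega=\omega_m$. Number the edges $e_l\in E(m)$ cyclically, with directions $\psi_l$. Let $\vartheta_l\ge\pi/\omega$ be the angle from $\psi_l$ to $\psi_{l+1}$, which is $2\pi$ if there is only one edge. The arc of $e_l$ bisects the angle between the two halves of $\mathscr C_{\bar e_l}$ at $t^{(m)}$, so $\chi_{\bar e_l}=\psi_l-\pi/\omega$.

Fix $p=\nu+\mathrm i\xi$ with $\xi\ne0$, and consider the function on the circle
$$\Phi(\varphi)=\sum_l\kappa_{\beta_l}(p)\,\widehat h_{e_l}(\xi),\qquad\beta_l\equiv\varphi-\psi_l,\quad0<\beta_l<2\pi.$$
Between consecutive cuts, $\Phi$ is a constant multiple of $\mathrm e^{\mathrm i\omega p\varphi}$. Put $U_l=\Phi(\psi_l-0)$ and $V_l=\Phi(\psi_l+0)$. Since $\kappa_0-\kappa_{2\pi}=1$,
$$\widehat h_{e_l}=V_l-U_l,\qquad|U_{l+1}|=\mathrm e^{-\omega\xi\vartheta_l}|V_l|.$$
By Step 1, the transform of $(\mathcal Dh)_{\bar e_l}$ is
$$\Phi(\psi_l-\pi/\omega+0)-\Phi(\psi_l+\pi/\omega-0)=(-1)^\nu\big(\mathrm e^{\pi\xi}U_l-\mathrm e^{-\pi\xi}V_l\big).$$
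When we subtract the squared moduli, the cross terms cancel:
$$\begin{aligned}\sum_l\Big(|V_l-U_l|^2-|\mathrm e^{\pi\xi}U_l-\mathrm e^{-\pi\xi}V_l|^2\Big)&=(1-\mathrm e^{-2\pi\xi})\sum_l\big(|V_l|^2-\mathrm e^{2\pi\xi}|U_l|^2\big)\\&=\sum_l(1-\mathrm e^{-2\pi\xi})\big(1-\mathrm e^{-2\xi(\omega\vartheta_l-\pi)}\big)|V_l|^2.\end{aligned}$$
This is non-negative for either sign of $\xi$. Integration over $\xi$ gives (6.5). In particular $\|\mathcal A\|\le1$.

For the return along the same edge, (3.6) with $\beta=2\pi-\pi/\omega$ and $\beta'=\pi/\omega$ gives
$$\|K_{\bar ee}\|=\sup_\xi\frac{\sinh((\omega-1)\pi\xi)}{\sinh(\omega\pi\xi)}=1-\frac1\omega. \tag{6.6}$$

*Step 3. The spectral radius of $\mathcal A$ is less than $1$.*

Otherwise some $\lambda$ with $|\lambda|=1$ lies on the boundary of the spectrum, and is therefore an approximate eigenvalue. Take unit vectors $h^{(i)}$ with $\mathcal Ah^{(i)}-\lambda h^{(i)}\to0$. Along a subsequence, $\|h^{(i)}_e\|\to q_e$ for each $e$, where $\sum_e q_e^2=1$. Then also $\|(\mathcal Ah^{(i)})_e\|\to q_e$, and (6.5) yields
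$$\sum_{e\in E(m)}q_{\bar e}^2\le\sum_{e\in E(m)}q_e^2.$$
Summed over $m$, both sides give $1$. Hence equality holds for every $m$.

The undirected edges with $q_e+q_{\bar e}>0$ form a finite non-empty forest. Let $m$ be one of its leaves, and $e\in E(m)$ the edge of the forest there. Equality at $m$ gives $q_{\bar e}=q_e>0$. But $h^{(i)}_{e'}\to0$ for all other $e'\in E(m)$, so (6.6) gives $q_{\bar e}\le(1-1/\omega_m)q_e$. This is a contradiction.

*Step 4. The pointwise estimate.*

Let $\partial=\nu+u\,d/du$, which has symbol $-\mathrm i\xi$. It commutes with $\mathcal D$. Its commutator with $\mathrm e^{-F_eu}$ is multiplication by the bounded function $-F_eu\,\mathrm e^{-F_eu}$. Hence $\mathcal A$ preserves the domain of $\partial$, the commutator $[\partial,\mathcal A]$ is bounded, and
$$\partial\mathcal A^k=\mathcal A^k\partial+\sum_{i=0}^{k-1}\mathcal A^i[\partial,\mathcal A]\mathcal A^{k-1-i}.$$

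Put $h^0_e=\mathrm e^{-F_eu}\mathbf J_e$. The norms of $\mathrm e^{-uv}$ and $\partial\mathrm e^{-uv}$ are constant multiples of $v^{-\nu}$. By (2.2), (A2) and Minkowski's inequality, both $h^0$ and $\partial h^0$ lie in $\mathcal H$.

Choose $\rho<1$ greater than the spectral radius. Then $\|\mathcal A^kh^0\|+\|\partial\mathcal A^kh^0\|=\mathcal O(\rho^k)$. Since
$$\Big(\int|\widehat h|\,d\xi\Big)^2\le\pi\int(1+\xi^2)|\widehat h|^2d\xi,$$
each component of $\mathcal A^kh^0$ lies in $W_\nu$, with norm $\mathcal O(\rho^k)$. By Lemma 3.1, the operators on $\mathcal H$ agree on these functions with those of Section 4. Thus (4.1) reads
$$J_n(x,\psi)-S_k=\sum_{(e,e')}C_{\beta_e}\Big[\mathrm e^{-F_eu}K_{ee'}(\mathcal A^{k-1}h^0)_{e'}\Big](x),$$
where the sum is over chains with two edges.

The operator $K_{ee'}$ has norm at most $1$ on $W_\nu$. Multiplication by $\mathrm e^{-F_eu}$ is bounded from $W_\nu$ to $W_{\nu_\emptyset}$. The operator $C_{\beta_e}$ has norm at most $1$ on $W_{\nu_\emptyset}$, for every $\psi$. Finally, $|h(x)|\le\|h\|_{\nu_\emptyset}x^{-\nu_\emptyset}$ for $h\in W_{\nu_\emptyset}$. ∎

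## 7. Examples

### 7.1. Pearcey on the cusp

We take the first example of [1, §6]:
$$f(t)=-\mathrm i(t^4-3t^2+2\sqrt2\,t),\qquad g=1,\qquad z=\mathrm e^{-\pi\mathrm i/4}.$$
The saddles are $t^{(1)}=-\sqrt2$ and $t^{(2)}=1/\sqrt2$, with $\omega_1=2$ and $\omega_2=3$. They are joined by one edge of length $F=27/4$.

For $T^{(1)}(z;0)$ we have $\beta=3\pi/8$, so $L_1=\csc(3\pi/16)/(8\pi)$. For aligned truncations, $L_i=\sqrt3/(6\pi)$ at $t^{(2)}$ and $L_i=1/(4\pi)$ at $t^{(1)}$.

For the edge $e$ from $2$ to $1$ we can evaluate $B_e$. With $t=t^{(2)}-2\sqrt2\,w$ we have $f-f_2=64\mathrm iw^3(1-w)$, and $\mathscr C_e$ is the curve
$$w=\mathrm e^{\mathrm i\varphi}\,\frac{\sin3\varphi}{\sin4\varphi},\qquad|\varphi|<\pi/4.$$
Its halves are complex conjugates, and $\operatorname{Im}w=1/(\cot\varphi+\cot3\varphi)$ increases along the upper half. Hence $d\mu_e$ has constant argument. By (3.3) and Lagrange inversion,
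$$B_e(7)=2\pi F^7|\phi_{2,20}|=2\pi F^7\,2^{-81/2}\binom{26}{20}=0.5939\ldots.$$

Using (5.3) and (2.1), with the truncations chosen in [1], we obtain the following bounds for the error in $T^{(1)}(z;0)$.

| Level | numbers of terms | $M_1,\dots,M_j$ | bound | error computed in [1] |
|---|---|---|---|---|
| 1 | $27,20$ | $6.75,\ 7$ | $1.01\times10^{-8}$ | $9.5\times10^{-9}$ |
| 3 | $54,60,27,20$ | $7.25,\ 6,\ 7,\ 7$ | $1.04\times10^{-16}$ | $9.0\times10^{-17}$ |

### 7.2. Graphs without cycles

Suppose that the critical values of a polynomial $f$ are collinear. After an affine change of $f$ they are real, and every edge lies in the set $\operatorname{Im}f=0$. Distinct edges then meet only at saddles. A cycle would be a Jordan curve on which the harmonic function $\operatorname{Im}f$ vanishes, which is impossible.

Theorem 6.2 therefore covers every polynomial with exactly two saddles, including those of [1, §§6–7]. It also covers real polynomials with any larger number of saddles, all real.

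The same argument shows that two saddles of a polynomial are never joined by two edges. With three saddles, the graph thus has no cycle as soon as one pair is not adjacent. This is the configuration found for the swallowtail example in [1, §8].

## 8. Discussion

The representation (5.4) and the bounds (5.2) and (5.3) replace the order estimate (1.1) by explicit inequalities at every level. They need no information about the integrand beyond the adjacency data and the integrals (2.3), which already occur at Level 0. Theorems 6.1 and 6.2 show that the hyperasymptotic process recovers the integral exactly at a fixed value of $z$.

Two questions are not settled here. The proof of Theorem 6.2 gives no explicit value of $\rho$. Also, when the adjacency graph has a cycle, Step 1 of that proof can fail, and we have established convergence only in the range of Theorem 6.1. We do not know whether some choice of truncations always converges below that range.

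## Appendix A. Bounds for $\gamma(M)$

Let $0<\varphi<\pi/2$. Parseval's formula for the Mellin transform of $\exp(-u\mathrm e^{\pm\mathrm i\varphi})$ gives
$$\frac1{2\pi}\int_{-\infty}^\infty|\Gamma(M+\mathrm i\xi)|^2\cosh(2\varphi\xi)\,d\xi=\frac{\Gamma(2M)}{(2\cos\varphi)^{2M}}.$$
Since $\int\operatorname{sech}(2\varphi\xi)\,d\xi=\pi/(2\varphi)$, the Cauchy–Schwarz inequality yields
$$\gamma(M)^2\le\frac{\Gamma(2M)}{4\varphi\,(2\cos\varphi)^{2M}}.$$

Take $\tan\varphi=(2M)^{-1/2}$. The inequalities $\arctan w\ge w/(1+w^2/3)$ and $\log(1+w)\le w-w^2/2+w^3/3$, valid for $w\geq0$, give
$$\frac1\varphi\le\sqrt{2M}\,\mathrm e^{1/(6M)},\qquad\cos^{-2M}\varphi\le\exp\Big(\frac12-\frac1{8M}+\frac1{24M^2}\Big).$$
Also $\Gamma(2M)\le\sqrt{\pi/M}\,(2M/\mathrm e)^{2M}\mathrm e^{1/(24M)}$ by [14, eq. 5.6.1]. Hence, for $M\ge1$,
$$\frac{\gamma(M)^2}{(M/\mathrm e)^{2M}}\le\frac{\sqrt{2\pi}}4\exp\Big(\frac12+\frac1{12M}+\frac1{24M^2}\Big)\le\frac{\sqrt{2\pi}}4\,\mathrm e^{5/8}<1.09^2.$$

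For $M\ge2$, keeping the factors with $l\le M$ and using Bernoulli's inequality, we find
$$\frac{|\Gamma(M+\mathrm i\xi)|}{\Gamma(M)}=\prod_{l\ge0}\Big(1+\frac{\xi^2}{(M+l)^2}\Big)^{-1/2}\le\Big(1+\frac{\xi^2}{4M^2}\Big)^{-M/2}\le\Big(1+\frac{\xi^2}{8M}\Big)^{-1}. \tag{A.1}$$
With $\xi=\sqrt M\,w$, the left-hand side tends to $\mathrm e^{-w^2/2}$. Dominated convergence gives $\gamma(M)\sim\Gamma(M)\sqrt{M/(2\pi)}\sim(M/\mathrm e)^M$. This proves (5.1).

## Appendix B. The adjacent contours

*Boundary values.* Let $s$ approach a tip, or a point on one side of a cut. By (A1), $t_n(s)$ stays bounded. Its cluster set is connected and lies in a level set of $f$, which is discrete. Hence $t_n$ extends continuously to the tips and to each side.

*Limits on Stokes lines.* Let $\psi$ be slightly larger than $\psi_e$. The integrand of $J_n(x,\psi)$ is $\exp(-x\mathrm e^{-\mathrm i\omega_n\psi}s^{\omega_n})\phi_n(s)$. By (A2), we may move the path onto the side $\psi_e+0$, since the intervening arcs of $|t|=R$ contribute $o(1)$. Dominated convergence then shows that $J_n(x,\psi_e+0)$ is the integral along that side. The other side is treated in the same way.

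*Proof of (2.2).* Near $s_e$, the function $f-f_m=s^{\omega_n}-s_e^{\omega_n}$ is a local coordinate. A cut neighbourhood of the tip therefore corresponds to the sector $\chi_e<\arg s_m<\chi_e+2\pi/\omega_m$. The segment from $s_e$ towards $0$ corresponds to its bisector.

For small $\varepsilon>0$, the half-line $\arg(f-f_m)=\omega_n\psi_e+\varepsilon$ lies in the sector $\omega_n\psi_e<\arg(f-f_n)<\omega_n\psi_e+\varepsilon$. The corresponding sector of the $s_n$-plane next to the cut $e$ contains no cuts. So $t_n$ lifts this half-line to a path from $t^{(m)}$ that meets no further saddle. This path is the image under $t_m$ of the ray $\arg s_m=\chi_e+\varepsilon/\omega_m$.

Letting $\varepsilon\to0$, we see that one half of $\mathscr C_e$ is the image of the ray $\chi_e+0$. Likewise, the other half is the image of the ray $\chi_e+2\pi/\omega_m-0$. On both halves $v=F_e+|s_m|^{\omega_m}$, and (2.2) follows.

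*Polynomials.* Continue the local solution $t_n(s)$ of $f(t)=f_n+s^{\omega_n}$ along rays from $0$. Since $f$ is proper, the continuation stops only on reaching a saddle $t^{(m)}$. There $s^{\omega_n}=f_m-f_n$, so this happens on finitely many rays. Thus $t_n$ is analytic in a plane with finitely many radial cuts. For $s\ne0$, the identity $f'(t_n)t_n'=\omega_ns^{\omega_n-1}$ shows that $t_n(s)$ is not a saddle.

If $t_n(s_1)=t_n(s_2)$, then $s_1^{\omega_n}=s_2^{\omega_n}$. The images of $[0,s_1]$ and $[0,s_2]$ are then lifts of the same segment with the same final point. They coincide by uniqueness of lifting, and injectivity near $0$ gives $s_1=s_2$. Hence $t_n$ is conformal. If there were no cuts, $t_n$ would be affine and $f$ would have at most one saddle. This proves (A1).

Finally, let $\nu_*=(\deg g+1)/\deg f$. We have $|g||f-f_n|^{-\nu}=\mathcal O(|t|^{\deg g-\nu\deg f})$ as $t\to\infty$. On $\mathscr C_e$ we have $|g\,dt|=|g/f'|\,dv=\mathcal O(v^{\nu_*-1})\,dv$ as $v\to\infty$. These estimates give (A2).
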